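\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\ep}{\epsilon}
\newtheorem*{result}{Theorem}
\begin{document}
\title{Singular loci of $O_n$-orbit closures in the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the tangent spaces and the singular locus of every $O_n$-orbit closure in the flag variety for $GL_n$, showing that it is singular exactly where the corresponding Schubert variety is. We also classify the generic singularities, which fall into three families of cones.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be the fixed group of an involution of a complex reductive group $G$. It has finitely many orbits in the flag variety of $G$, and the singularities of their closures govern the characters of the corresponding real group \cite{LV}. For $G=GL(n,\C)$ it is known which of these closures are smooth. McGovern settled this for $K=GL(p,\C)\times GL(q,\C)$ by comparing a number of reflections with a dimension, following Springer, and tracing any excess to a few patterns \cite{M1}. He later treated the symplectic and orthogonal groups \cite{M2,M3,M4}. A finer question is where a closure is singular and what it looks like there. For Schubert varieties of type $A$ the tangent spaces were found in \cite{LSe}, the components of the singular locus in \cite{BW,C,KLR,Ma1}, and the generic singularities in \cite{C,Ma2}, following \cite{BP}. Woo and Yong ask for the singular loci of the orbit closures of the three symmetric subgroups of $GL(n,\C)$ \cite[Problem 9.14]{WY}. In the symplectic case smoothness at a given point is decided by \cite{H,M2}. The orthogonal case lies outside the scope of \cite{H}; here the closures need not be normal, and their transversal slices can be reducible \cite[\S2]{WWY}.

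In this paper we solve the problem for $K=O(n,\C)$. We will show that a count of reflections gives the dimension of every tangent space, and deduce that the singular locus is inherited from a Schubert variety, so that it can be read off from patterns. We will then show that the generic singularities are the cones over products of two projective spaces, over products of a projective space and a quadric, and over certain scrolls.

Our counting of reflections and reduction to patterns resemble those of \cite{M1}. We view patterns as fixed points of tori, as Billey and Braden do \cite{BB}, and take limits of tangent spaces along invariant curves, as Peterson and Carrell--Kuttler do \cite{CK}. Results of a similar flavor are the comparison of smoothness in types $C$ and $A$ by Lakshmibai and Song \cite{LSo} and the computation of tangent spaces from rank conditions for quivers of type $D$ by Bobi\'nski and Zwara \cite{BZ}.

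\section{Preliminaries}
From now on $G=GL(n,\C)$, $K=O(n,\C)$, and $B$ is the lower triangular group. The $K$-orbit closures in the flag variety correspond, with the same singularities, to the closures of the orbits of $B$ on invertible symmetric matrices under $A\mapsto bAb^t$. Call a pair $z=(p,q)$ of indices a {\sl box}, and let $r_A(z)$ be the rank of the northwest $p\times q$ corner of $A$. For $w\in S_n$ let $A_w$ be the permutation matrix with ones at the places $(i,w(i))$, write $r_w$ for its rank function, and set
$$X_w=\{A\in G: r_A\le r_w\}.$$
This is the preimage in $G$ of a Schubert variety of codimension $\ell(w)$, and $X_v\subset X_w$ if and only if $v\ge w$ in the Bruhat order. The closures we want are the sets $Y_w$ of symmetric matrices in $X_w$, for $w$ an involution. The codimension of $Y_w$ is $\frac12(\ell(w)+c(w))$, where $c(w)$ is the number of 2-cycles of $w$ \cite{RS,Wy}.

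We need two known facts about $X_w$. First, its tangent space at $A$ consists of the matrices $\xi$ with
\begin{equation}\label{tan}
u^t\xi u'=0
\end{equation}
whenever $u,u'$ are left and right null vectors of the corner of $A$ at a box where $r_A=r_w$ \cite{F,LSe}. Second, the components of its singular locus are the $X_u$ for $u$ in an explicit set $\mathcal M(w)$, obtained by rearranging $w$ along its minimal $1324$ and $2143$ patterns \cite{BW,C,KLR,Ma1}. (These become $4231$ and $3412$ when Schubert varieties are indexed by dimension.)

Fix involutions $w\le v$, write $\bar i=v(i)$, and put $d=r_w-r_v\ge0$. An index $i$ is {\sl left}, {\sl fixed}, or {\sl right} according as $i<\bar i$, $i=\bar i$, or $i>\bar i$. A box is {\sl tight} if $d$ vanishes there. The {\sl diagram} of $v$ is the set of positions $(i,j)$ for which the rectangle of boxes
$$R_{ij}=[i,\bar j)\times[j,\bar i)$$
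is nonempty; the smaller index of such a position is left. A position in the diagram is {\sl allowed} if $R_{ij}$ has no tight box, or equivalently if the reflection $t=(i\ \bar j)$ satisfies $w\le vt$. By (\ref{tan}), the tangent space to $X_w$ at $A_v$ is defined by the vanishing of the entries at those positions of the diagram which are not allowed. For example, if $w=2143$ and $v=4231$, the allowed positions are $(1,2),(1,3)$ and their transposes. Note that $R_{kk}\subset R_{ik}$ when $i<k<\bar k<\bar i$. Hence if $k$ is left and $(i,k),(i,\bar k)$ are both allowed, so is $(k,k)$.

Let $N$ be the set of matrices in $X_w$ which agree with $A_v$ off the diagram, and let $S=S(v,w)$ be the set of symmetric ones. We regard $A_v$ as their origin $0$ and use the entries $x_{ij}$ on the diagram as coordinates. Write $e_{ij}$ for the symmetric matrix with ones at $(i,j)$ and $(j,i)$ and zeros elsewhere. The torus $T=(\C^*)^n$ acts on $N$, multiplying $x_{ij}$ by $t_i/t_{\bar j}$. Its subgroup $D$, defined by $t_it_{\bar i}=1$, acts on $S$. The $e_{ij}$ with $i\le j$ in the diagram have distinct characters $\ep_i+\ep_j$ under $D$, where $\ep_{\bar i}=-\ep_i$, and the cocharacter $t_i=t^{\bar i-i}$ contracts $N$ and $S$ to $0$. The positions off the diagram span the tangent space to the orbit of $A_v$, so $N$ and $S$ are transversal slices in $X_w$ and $Y_w$ (compare \cite{MS}). The variety $N$ is irreducible, being the intersection of a Schubert variety with an opposite cell. Moreover $Y_v$ is a component of the singular locus of $Y_w$ exactly when $0$ is the only singular point of $S$.

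Because of the contraction, the allowed coordinates generate $\C[N]$; the others are $T$-homogeneous polynomials in them without linear terms. Thus $S$ embeds in the span $V$ of the allowed $e_{ij}$. To get equations, take the corner at $z=(p,q)$ and form the Schur complement $M_z$ of the square submatrix determined by the ones of $A_v$ in that corner. Its rows are the $i\le p$ with $\bar i>q$ and its columns are the $j\le q$ with $\bar j>p$. It therefore has an $(i,j)$ entry exactly when $z\in R_{ij}$, and this entry is a $T$-homogeneous polynomial $x_{ij}+\cdots$. If $p\le q$, every row index is also a column index. As sets, $N$ and $S$ are defined by the conditions $\operatorname{rank}M_z\le d(z)$.

Patterns enter as follows. For a set $J$ of indices, let $N_J$ consist of the matrices in $N$ which agree with $A_v$ outside $J\times\bar J$, and if $J=\bar J$ put $S_J=S\cap N_J$. The latter is the fixed locus of a subgroup of $D$, and is a union of slices $S(v_J,u)$ for the restriction $v_J$ of $v$ to $J$. Now draw an {\sl arrow} $i\to\bar j$ for each allowed position $(i,j)$. An arrow $a\to b$ has $a<b$ and comes with an arrow $\bar b\to\bar a$; if $b$ is left or fixed, then $a$ is left. Call $J$ {\sl convex} if it contains every directed path between two of its elements. In that case there is an integer function on indices which decreases weakly along arrows and whose fibers are $J$ and singletons. The corresponding cocharacter of $T$ retracts $N$ onto $N_J$, so $N_J$ is irreducible. If also $J=\bar J$, then $N_J$ is the slice for a single permutation $u$, which is an involution since $N_J$ is stable under transposition. We then call $S_J=S(v_J,u)$ a {\sl face} of $S$. Its allowed positions are those of $S$ lying in $J\times J$, as one sees by taking the fixed part of $T_0N$.

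We will also use the following remark on {\sl ascents}. Suppose that $w(p)<w(p+1)$ but $v(p)>v(p+1)$. Then $X_w$ and $Y_w$ are stable under the parabolic group generated by $B$ and the transposition $(p\ \,p+1)$, and this group carries $A_v$ to some $A_{v'}$ with $v'<v$. So if $S\setminus0$ is smooth, then $S$ is smooth. Applying this to the slices making up $S_J$, we get:
\begin{equation}\label{rev}
\parbox{.85\textwidth}{if $S\setminus0$ is smooth and $v$ reverses the order of $J=\bar J$, then every component of $S_J$ is a smooth slice.}
\end{equation}

We end this section with the cones that will occur. Let $Q$ be a projective space or a smooth quadric (possibly two points), and $\EE$ a sum of line bundles $\OO(1)$ and $\OO(2)$ on it. Write $C(Q,\EE)$ for the affine cone over the bundle $\PP(\EE)$ of rank one quotients. Its coordinate ring is the subalgebra of $\bigoplus_kH^0(Q,S^k\EE)$ generated in degree one. The three families are
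\begin{equation}\label{list}
\begin{array}{ll}
C(\PP^a,\OO(1)^{\oplus b}),&a\ge1,\ b\ge2,\\[2pt]
C(\PP^a,\OO(2)\oplus\OO(1)^{\oplus b}),&a\ge1,\ b\ge0,\\[2pt]
C(Q,\OO(1)^{\oplus b}),&Q\text{ a quadric},\ b\ge1.
\end{array}
\end{equation}
All of them are slices. Take $n=2k+l$, and let $v$ interchange $i$ and $k+l+i$ for $i\le k$. The coordinates then form a symmetric $k\times k$ matrix $M$ and a $k\times l$ matrix $P$. The condition $\operatorname{rank}(M\,|\,P)\le1$ gives the second family. Adding $M=0$ gives the first, and adding further $M=PP^t$ gives the third. These are rank conditions at the boxes $(k,k+l)$, $(k,k)$, and $(k+l,k+l)$. In each case $D$ is transitive on the components, so we have the slice of a single orbit closure.

\section{Main result}
We can now describe the singularities of the orbit closures.

\begin{result}
Let $w\le v$ be involutions in $S_n$.

{\rm(a)} The tangent space to $Y_w$ at $A_v$ consists of all symmetric matrices tangent to $X_w$. Thus $Y_w$ is smooth at $A_v$ if and only if the number of allowed positions $(i,j)$ with $i\le j$ equals $\dim Y_w-\dim Y_v$.

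{\rm(b)} The variety $Y_w$ is singular at $A_v$ if and only if $X_w$ is. Thus the components of its singular locus are the $Y_v$ with $v$ minimal among the involutions lying above some element of $\mathcal M(w)$.

{\rm(c)} If $Y_v$ is such a component, then the slice $S(v,w)$ is isomorphic to one of the cones {\rm(\ref{list})}. Each of these cones occurs.
\end{result}

\begin{proof}
Write $\Theta_A$ for the space of symmetric matrices in $T_AX_w$. It contains $T_AY_w$.

\medskip\noindent{\it Step 1. Lines in the slice.}
We will use lines $\C e_{ik}$ for which $J=\{i,k,\bar i,\bar k\}$ lies in $[i,\bar i]$. The nonzero points of such a line are carried to one matrix $A_{v'}$ by elements of $B$ equal to the identity outside $J\times J$. In our cases $r_{v'}-r_v$ is the indicator function of a set $\Delta$ of boxes, so the line lies in $S$ if $d>0$ on $\Delta$. Let $(i,j)$ be allowed, with $j\notin J$. These elements of $B$ preserve the span of the $e_{lj}$ with $l\in J$. This span lies in $\Theta_A$ all along the line provided that the rectangles
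\begin{equation}\label{rect}
[l,\bar j)\times[j,v'(l)),\qquad l\in J,
\end{equation}
miss $\Delta$, since they are contained in $R_{ij}$. Two cases are immediate.

(L1) Let $(i,i)$ be allowed. For the line $\C e_{ii}$, the involution $v'$ fixes $i$ and $\bar i$, and $\Delta=R_{ii}$. The line lies in $S$, and $e_{ij},e_{\bar ij}\in\Theta_A$ along it for every allowed $(i,j)$ with $j\ne i$.

(L2) Let $i\to k$ be an arrow with $k$ left. For the line $\C e_{i\bar k}$, the involution $v'$ has the 2-cycles $(i\ \bar k)$ and $(k\ \bar i)$, and $\Delta$ is the disjoint union of $[i,k)\times[\bar k,\bar i)$ and its transpose. The line lies in $S$, and $e_{ij}\in\Theta_A$ along it for every allowed $(i,j)$ with $j\notin J$ such that $j>k$ or $j$ is fixed.

\medskip\noindent{\it Step 2. Tangent spaces.}
For (a) we must show that every allowed $e_{ij}$, $i\le j$, lies in $T_0S$. We induct on $\dim S$, so that $\Theta_A=T_AY_w$ for $A\in S\setminus0$. It is then enough to find a line in $S$ along which $e_{ij}\in\Theta_A$, and we may pass to any face whose indices include $i$ and $j$. If $j=i$ or $j$ is right, then $\C e_{ij}\subset S$. If $i<j<\bar j<\bar i$, then $(j,j)$ is allowed and (L1) applies to $\C e_{jj}$. Two cases remain.

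Suppose that $j$ is fixed. By (L2) we may assume that no arrow goes from $i$ to a left index. The convex hull of $\{i,\bar i\}$ then consists of $i$, $\bar i$, and the fixed $f$ with $(i,f)$ allowed. Pass to this face and renumber, so that $v=(1\ n)$. Among boxes with $p,q<n$ only diagonal ones can be tight, and each $M_z$ has just one row or one column. So the equations of $S$ are $x_{11}=\sum_{1<f\le p}x_{1f}^2$ for the tight boxes $(p,p)$. Hence $S$ is the product of an affine space and the cones
\begin{equation}\label{iso}
\sum_{p<f\le p'}x_{1f}^2=0
\end{equation}
attached to consecutive tight boxes. No sum has just one term $x_{1f}^2$. For then $r_w$ would be $f-2$ at $(f-1,f-1)$ and $f-1$ at $(f-1,f)$, $(f,f-1)$, and $(f,f)$, making the $(f,f)$ entry of $A_w$ equal to $-1$. Thus every $e_{1f}$ is tangent to $S$.

Suppose finally that $i<j<\bar i<\bar j$. By (L2) we may assume that no arrow goes from $i$ to a left index less than $j$. Pass to the convex hull of $\{i,j,\bar i,\bar j\}$. Every index can now be reached from $i$ or $j$, so $i=1$ and $\bar j=n$. No index strictly between $1$ and $j$ is left, and hence none is right. They are all fixed, and $(1,f)$ is allowed for $1<f\le j$. Since $r_v(f-1,f)=f-2$ and this box is not tight, we get $w(p)\le p+1$ for $p<j$.

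If $w(j-1)=j$, then $w$ preserves $[1,j]$, so $w(j)<w(j+1)$, while $v(j)=n>v(j+1)$. The remark on ascents and the induction give $\Theta_{A_v}=T_{A_v}Y_w$. Otherwise $w$ preserves $[1,f]$, where $f=j-1$, and $d(f,f)=1$. Then $d>0$ on $\Delta=[1,\bar1)^2\setminus[1,f)^2$, as every other box of $\Delta$ lies in $R_{1j}$, in $R_{1f}$ with $f>1$, or in their transposes. If $f=1$, apply (L1). If $f>1$, then $\Delta$ is the set belonging to the line $\C e_{1f}$, for which $v'$ interchanges $1$ and $f$ and fixes $\bar1$. The only nonempty rectangle (\ref{rect}) has $l=\bar1$ and misses $\Delta$. This proves (a).

\medskip\noindent{\it Step 3. Comparison with $X_w$.}
If $X_w$ is smooth at $A_v$, so is its fixed locus $Y_w$ under transposition. For the converse, let $m$ be the number of positions in the diagram that are not allowed, and $c'$ the number of diagonal ones among them. The tangent spaces to $X_w$ and $Y_w$ at $A_v$ have codimensions $m\le\ell(w)$ and $\frac12(m+c')$. So it suffices to show that $c'\le c(w)$.

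For each of the $c'$ positions $(a,a)$ choose a tight box in $R_{aa}$. The corner at this box has constant rank on $Y_w$ near $A_v$, so the $a$th basis vector deforms to left and right null vectors $u_a(A),u'_a(A)$. View the products $u_a(A)u'_a(A)$ as quadratic forms on the dual space. For $A$ near $A_v$ their common zero set has codimension $c'$. On the other hand, at $A_w$ every product of a left and a right null vector of a corner is a combination of monomials indexed by the diagram of $w$. Each of these involves one of the $c(w)$ left indices of $w$. So for $A$ in the dense orbit of $Y_w$ all such products vanish on a subspace of codimension $c(w)$. Hence $c'\le c(w)$, proving (b).

\medskip\noindent{\it Step 4. Quadratic terms of equations.}
For the rest of the proof $S\setminus0$ is smooth. The same then holds for the fixed locus of any subgroup of $D$, and in particular for faces. By (a), the equations of $S$ in $V$ have no linear terms. Let $g$ be a $D$-homogeneous equation and consider a coordinate line in $S$ of character $\alpha$. At a smooth point where $dg=0$, the Hessian of $g$ vanishes on the tangent space. So if the quadratic part of $g$ is nonzero on a vector tangent to $S$ all along the line, then $dg\ne0$ on the line, and
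\begin{equation}\label{hess}
\parbox{.85\textwidth}{the character of $g$ is $m\alpha+\beta$, where $m\ge1$ and $\beta$ is the character of an allowed position.}
\end{equation}
We draw two consequences.

(A) {\sl Let $d(z)=1$, and let $i<j$ each be both a row and a column of $M_z$. If $(i,j)$ is allowed, then so are $(i,i)$ and $(j,j)$.}

Both indices are left. The principal minor $g$ on $i,j$ has character $2\ep_i+2\ep_j$ and contains $x_{ij}^2$. If $(j,j)$ is not allowed, we are in the last case of Step 2. That case produced either a line not involving $j$ along which $e_{ij}$ is tangent, or a face containing $(i,j)$ to which the remark on ascents applies. The first contradicts (\ref{hess}). In the second the face is smooth, contradicting the term $x_{ij}^2$ of $g$. So $(j,j)$ is allowed. Now (L1) and (\ref{hess}), applied to $\C e_{jj}$, show that $(i,i)$ is allowed.

Call a left index $a$ {\sl isotropic} if $(a,a)$ is not allowed and $S$ has an equation $g$ of character $2\ep_a$ with nonzero quadratic part. Let $F_a$ be the set of fixed $f$ with $(a,f)$ allowed.

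(B) {\sl If $a$ is isotropic, no arrow goes from $a$ to a left index. The face on the convex hull of $\{a,\bar a\}$ is the cone $\sum_{f\in F_a}x_{af}^2=0$, with $|F_a|\ge2$, and the quadratic part of $g$ is a multiple of this sum.}

The possible quadratic monomials of $g$ are $x_{af}^2$ with $f$ fixed and $x_{ak}x_{a\bar k}$ with $k$ left. If the latter occurs, then $(k,k)$ is allowed, and (L1) and (\ref{hess}) for $\C e_{kk}$ make $(a,a)$ allowed. So only the former occur; choose one, $x_{af}^2$. Suppose that $a\to k$ with $k$ left. By (L2) and (\ref{hess}), either $(a,k)$ or $(k,k)$ is allowed, and so in any case $(k,k)$ is. By (\ref{hess}) again, $e_{af}$ is not tangent along $\C e_{kk}$. Hence $R_{af}$ meets $R_{kk}$, so that $a<k<f<\bar k<\bar a$. For these five indices $J$, the component of $S_J$ containing $\C e_{a\bar k}$ is smooth by (\ref{rev}), and $e_{af}$ is tangent to it by (L2). This contradicts the term $x_{af}^2$ of $g$. The face is therefore of the kind described at (\ref{iso}). Being singular exactly at $0$, it is a single cone.

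\medskip\noindent{\it Step 5. Removing a row.}
Call $a$ a {\sl source} if an arrow starts at $a$ and none ends there. Deleting $a$ and $\bar a$ leaves a face $S'\subset V'$. We have $V=V'\oplus W$, where $W$ is spanned by the allowed $e_{aj}$. The cocharacter $t_a=t$, $t_{\bar a}=t^{-1}$ retracts $S$ onto $S'$. Let $S_0\subset W$ be the scheme-theoretic fiber over $0$.

On $W$, each $M_z$ vanishes outside row $a$ and column $a$. The only minors that can impose conditions there are the $(a,a)$ entries at tight boxes, and products $x_{ka}x_{al}$ at boxes with $d=1$, to which (A) applies after transposing so that $p\le q$. Thus $S_0=W$ unless $a$ is isotropic, or both $(a,a)$ and some other $(k,k)$ are allowed. If $(a,a)$ is allowed, $S_0$ is stable as a set under translation by $\C e_{aa}$. If $a$ is isotropic, $S_0$ is the product of the cone in (B) and the span of the allowed $e_{aj}$ with $j$ left. In fact there are no such $j$, since along $\C e_{aj}$ condition (\ref{hess}) would give an arrow $a\to j$. In all cases $D$ is transitive on the connected components of $S_0\setminus0$.

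Assume that $S'\ne0$. Since $N$ is irreducible and our cocharacter acts nontrivially on it, $T_AN$ has a vector of positive weight at each $A\in S'$. The parts of this vector at $(a,a)$, in the rest of row $a$, and in the rest of column $a$ are separately tangent, because $t_a$ and $t_{\bar a}$ act independently. So $T_AS$ has a vector of positive weight too, by (a). As $S$ is smooth along $S'\setminus0$, the fibers over $S'\setminus0$ are nonzero cones. The closure of their union therefore meets $S_0\setminus0$, and contains it by smoothness. Thus
\begin{equation}\label{dense}
\text{the preimage of $S'\setminus0$ is dense in $S$.}
\end{equation}

Suppose that $S_0=W$ or that $a$ is isotropic. For $x\in S_0\setminus0$ let $\Lambda_x$ be the image of $T_xS$ in $V'$. This is the normal space to $S_0$ at $x$. It has constant positive dimension and lies in the tangent cone of $S'$. If $x$ is a coordinate vector, then $\Lambda_x$ is $D$-stable and so is spanned by coordinate vectors.

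Now let $(a,a)$ not be allowed. Then $W$ has weight one, and over $S'\setminus0$ the smooth variety $S$ is a vector subbundle $L$ of the trivial bundle $W$.

(C) {\sl Suppose that $S'\cong C(Q,\EE)$ and that each $\PP(\Lambda_x)$ lies in a fiber of $\pi:\PP(\EE)\to Q$. Suppose also that $Z=\PP(S_0)$ and $Q$ are projective spaces with $\dim Q>0$, or quadrics of the same dimension. Then $S\cong C(Q,\EE\oplus\OO(1))$.}

Let $\tilde P$ be the blowup of the smooth variety $(S\setminus S')/\C^*$ along $Z$. It maps properly onto the blowup $\tilde S'$ of $S'$ at $0$, which is a line bundle over $\PP(\EE)$. The general fibers are projective spaces, so all fibers are connected by Zariski's theorem. Hence the exceptional divisor $E=\{(x,y):y\in\PP(\Lambda_x)\}$ maps onto $\PP(\EE)$ with connected fibers, and the induced map $Z\to Q$ is also onto with connected fibers. By the assumption on $Z$ and $Q$ it is finite, so it is an isomorphism. Then $E\to\PP(\EE)$ is bijective and $\tilde P\cong\tilde S'$.

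It follows that $L$ has rank one and extends to $\tilde S'$ as the pullback of $\OO_Q(-1)$. The coordinates $x_{aj}$ are sections of its dual, restricting on $E$ to a basis of $H^0(Q,\OO(1))$. By Nakayama's lemma they generate the $\C[S']$-module $\bigoplus_kH^0(Q,S^k\EE\otimes\OO(1))$ of all sections. By (\ref{dense}), $\C[S]$ is the subalgebra of $\bigoplus_{k,l\ge0}H^0(Q,S^k\EE\otimes\OO(l))$ generated by $\C[S']$ and this module. This proves (C).

\medskip\noindent{\it Step 6. Slices with an isotropic index.}
Let $a_0$ be isotropic, put $F=F_{a_0}$, and let $Q$ be the corresponding quadric. We show by induction on $n$ that the allowed positions are, up to transposition, the $(a,f)$ with $a$ isotropic and $f\in F$, and that $S\cong C(Q,\OO(1)^{\oplus b})$, the projection to $Q$ being given by row $a_0$. Let $J$ be the convex hull of $\{a_0,\bar a_0\}$. If $S=S_J$, this is (B). Otherwise some index outside $J$ lies on an arrow. By convexity either it or its partner cannot be reached from $J$, and following arrows backward we find a source $a\notin J$. The claim holds for the face $S'$. In particular no nonzero vector in its tangent cone is supported on a single column $f$.

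If $a$ were not isotropic we would have $S_0=W$, and some $\Lambda_x$ would contain a coordinate vector, which is impossible. So $a$ is isotropic. Given distinct $f,f'\in F_a$, choose $x\in S_0\setminus0$ supported on these two indices. Then $\Lambda_x$ is stable under the sign change at any other fixed index, so it is supported on the columns $f,f'$. Both must belong to $F$, whence $F_a\subset F$. The image of $\PP(\Lambda_x)$ in $Q$ is fixed pointwise by the same sign changes, so it is a point. By continuity every $\PP(\Lambda_x)$ lies in a fiber. As in the proof of (C), the resulting map $Z\to Q$ is onto, so $F_a=F$. Now (C) completes the induction.

\medskip\noindent{\it Step 7. No isotropic index, and $(1,1)$ not allowed.}
When there is no isotropic index, we show by induction on $n$ that $S$ is an affine space, a cone in one of the first two families, or a quadric cone of the following special kind. It is a hypersurface in $V$ whose equation is the restriction of a polynomial with the $T$-weight of $x_{ij}$, where $i\ne j$, and has nondegenerate quadratic part
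\begin{equation}\label{quad}
\sum_{k\in I}c_kx_{i\bar k}x_{kj},\qquad|I|\ge3,\quad i,\bar i,\bar j\notin I.
\end{equation}
Delete the indices lying on no arrow. Then $a=1$ is a source, and the claim holds for $S'$. If $S'=0$ then $S=W$, so assume that $S'\ne0$. By (\ref{dense}), $S$ is irreducible, since over $S'\setminus0$ it is smooth and connected. In this step we suppose that $(1,1)$ is not allowed, so that $S_0=W$. Let $\mu$ be the corank of $L$ in $W$; then $\dim\Lambda_x=\dim S'-\mu$. If $\mu=0$, then $S=S'\times W$, so $S'$ and $S$ are affine spaces. Assume that $\mu>0$.

Let $S'$ belong to one of the first two families. Every linear space in a product of two projective spaces lies in a fiber of one of the projections. Every line in $\PP(\OO(2)\oplus\OO(1)^{\oplus b})$ lies in a fiber or in $\PP(\OO(1)^{\oplus b})$. The $\PP(\Lambda_x)$ form an irreducible family covering $\PP(\EE)$, so they all lie in fibers of one projection, and (C) applies.

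Otherwise $S'$ is an affine space of dimension at least two or a cone (\ref{quad}). We claim that {\sl if $S'$ contains the coordinate plane spanned by $e_{pq}$ and $e_{p'q'}$, then these two positions have an index in common.} Suppose not. The corresponding arrows have distinct starts and distinct ends, so they form disjoint directed paths; we count the remaining indices as paths of length zero. The points $A$ of the plane off the axes lie in one $T$-orbit. By (a), $L_A$ is given by the first row part of $T_AN$, so it depends $T$-equivariantly on $A$. It is therefore a direct sum of subspaces, one for each path. On a path $b_1\to\cdots\to b_h$ with coordinates $y_1,\ldots,y_{h-1}$, the summand is obtained from a constant subspace by multiplying the coordinate $x_{1\bar b_s}$ by $y_1\cdots y_{s-1}$. Taking an echelon basis and dividing by the pivots, we see that $L$ extends to a subbundle over the whole plane. Now $S'$ is factorial, so the Pl\"ucker coordinates of $L$ are regular functions on $S'$ with no common zero off $0$. On the plane they are a multiple of a nowhere vanishing vector, and the multiplier, having no zero off $0$, is a unit. So they do not all vanish at $0$, and $L$ extends to a subbundle over $S'$. By (\ref{dense}) this gives $\mu=0$, proving the claim.

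This rules out the case (\ref{quad}). Choose distinct $k,k'\in I\setminus\{j\}$. We have $k'\ne\bar k$, since no diagonal position other than $(j,j)$ can be allowed. So $(i,\bar k)$ and $(k',j)$ have no index in common. Their arrows contain no path from $i$ to $\bar j$, so the equation of $S'$ vanishes on their plane. Hence $S'=V'$. If $\dim\Lambda_x=1$, then (C) applies with $Q=\PP(V')$ and $\EE=\OO(1)$.

Next let $\mu=1$. By (b), the face $N'$ of $N$ obtained by deleting $1$ and $\bar1$ is an affine space, and $N$ is smooth along $S'\setminus0$. Deleting only $\bar1$ therefore gives an irreducible hypersurface in $N'\times W$ whose general fibers are hyperplanes. Its equation $\sum_kx_{1\bar k}g_k$ is $T$-homogeneous and restricts to that of $S$. On $S'$ the $g_k$ have no common zero off $0$, and their differentials at $0$ are independent because $S$ is smooth along $W\setminus0$. So they form a coordinate system, and $S$ is a nondegenerate quadric cone. With two terms it is $C(\PP^1,\OO(1)^{\oplus2})$. With three or more, comparison of $T$-weights shows that the linear terms of the $g_k$ belong to arrows $k\to\bar j$ with a common end, and we get (\ref{quad}).

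It remains to exclude the case where $\mu\ge2$ and $\dim\Lambda_x\ge2$. Here $\dim V'\ge4$, so by the claim all allowed positions of $S'$ have the form $(c,l)$ for one index $c$. No diagonal position other than $(c,c)$ is allowed. Hence if $l\ne\bar l$ and $l\ne c,\bar c$, no index forms an allowed position with both $l$ and $\bar l$. Take a coordinate vector $x=e_{1b}$. Then $\Lambda_x$ contains some $e_{cl}$ with $l\ne b,\bar b$. Under the subgroup of $D$ acting only at $l$ and $\bar l$, the character of $e_{cl}$ occurs once in $V'$. By continuity $e_{cl}\in\Lambda_x$ for every $x$ fixed by this subgroup, in particular for every allowed $e_{1b}$ with $b\ne l,\bar l$.

Let $H\subset D$ be the kernel of $\ep_c+\ep_l$ and $U$ its fixed space in $V'$. This is the line $\C e_{cl}$, unless $l$ is fixed and $(c,c)$ is allowed, when it is the plane spanned by $e_{cl}$ and $e_{cc}$. Over $U\setminus0$ the bundle $L$ splits according to the eigenspaces $W'$ of $H$ in $W$. Each $S\cap(U\oplus W')$ is the fixed locus of a subgroup of $D$. If $W'$ contains an $e_{1b}$ with $b\ne l,\bar l$, then $W'$ is not a component of this locus. In that case $L\cap W'$ is nonzero and has corank less than $\dim U$ in $W'$.

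So if $U$ is a line, only $e_{1l}$ and $e_{1\bar l}$ can contribute to $\mu$. If these are distinct and both allowed, then $l=c$, and neither contributes, by (L1). If $U$ is a plane, the allowed vectors among $e_{1c},e_{1l},e_{1\bar c}$ span one eigenspace, which contributes at most one. The other eigenspaces are lines and contribute nothing. Either way $\mu\le1$, a contradiction.

\medskip\noindent{\it Step 8. No isotropic index, and $(1,1)$ allowed.}
The fixed locus in $S$ of the sign change at $1$ and $\bar1$ has the form $S'\cup(S''\times\C e_{11})$, with $S''$ closed in $S'$. It is smooth off $0$ and $S'$ is irreducible, so $S''=S'$ or $S''=0$. By (L1), the tangent space to $S$ along $\C e_{11}$ contains $W$. If $S''=S'$ it is all of $V$, and $S=V$. So assume that $S''=0$; this tangent space is then exactly $W$.

There is no $k$ with $1<k<\bar k<\bar1$. Otherwise (\ref{rev}) would give a smooth slice in $S$ for which $(1,1)$, and hence $(k,k)$, is allowed, forcing $S''\ne0$. Let $\Gamma$ be the set of $j$ with $(1,j)$ allowed, so that $\dim S=|\Gamma|$. The ring $\C[S]$ embeds in the ring of power series over $\C[x_{11}^{\pm1}]$ in the other $x_{1j}$, $j\in\Gamma$. Comparing characters, we see that every allowed position lies in $\Gamma\times\Gamma$. Since every index lies on an arrow, $\Gamma=[1,\bar1)$, and all its elements are left or fixed.

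Let $(k,l)$ be allowed, with $1<k\le l$. As $e_{kl}$ is not tangent along $\C e_{11}$, there is a box $(p,q)\in R_{kl}\cap R_{11}$ with $d=1$, and we may take $p\le q$. The rows of its matrix are the left indices up to $p$, and by (A) their diagonal positions are allowed. Let $\rho>1$ be the largest index with $(\rho,\rho)$ allowed, and let $z$ be such a box for $(\rho,\rho)$. The rows of $M_z$ form the set $P$ of all $k$ with $(k,k)$ allowed, and the smaller index of every allowed position lies in $P$.

We claim that for each $l\in\Gamma\setminus P$ there is a box $z_l=(p,q)$ with
$$\rho\le p<l\le q<\bar1,\qquad d(z_l)=1.$$
If $l$ is a column of $M_z$, take $z$ itself. If not, note that the plane spanned by $e_{11}$ and $e_{1l}$ lies in $S$, by (A) and the description of $S_0$. It contains a point $A$ with $x_{1l}\ne0$ and $M_z(A)=0$. Since $A$ is a smooth point, $dM_z$ has rank at most one on each vector of $T_AS$, so $e_{1\rho}$ is not tangent at $A$. By (a) and (\ref{tan}), after transposing if necessary, there is a box $z'$ with $\operatorname{rank}M_{z'}(A)=d(z')$ whose corner has a left null vector involving $\rho$ and a right null vector involving $1$. Then $z'\in R_{\rho1}$, so $d(z')>0$. The nonzero entries of $M_{z'}(A)$ are among $(1,1)$, $(1,l)$, and $(l,1)$. Because a null vector involves column $1$, the row $l$ must be absent, while the row $1$ and the column $l$ must be present. Thus $z'$ is the required box.

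In particular $P=[1,\rho]$. On the rows $P$ and the columns $P\cup\{l\}$, the matrix $M_{z_l}$ is obtained from $(x_{kj})$ by subtracting from the columns in $P$ multiples of the columns $f$ with $\rho<f\le p$. Its first column is not identically zero on $S$. By induction on $l$, the matrix $(x_{kj})$ with $k\in P$ and $j\in\Gamma$ has rank at most one on $S$; if $\Gamma=P$, this matrix is $M_z$ itself. Its entries include all the allowed coordinates. So $S$ is a closed subvariety of $C(\PP^{\rho-1},\OO(2)\oplus\OO(1)^{\oplus(|\Gamma|-\rho)})$. Both have dimension $|\Gamma|$, so they coincide. This completes the induction. We saw in Section 2 that all the cones occur, so (c) is proved.
\end{proof}

Taking $v$ to be the longest element in (b) and applying \cite{LSa}, we recover McGovern's result that $Y_w$ is smooth exactly when $w$ avoids $1324$ and $2143$ \cite{M3,M4}. The generic singularities of $Y_w$ can nevertheless differ from those of $X_w$. For $w=14325$ the singular locus of $X_w$ is $X_{34512}\cup X_{45123}$, with a three-dimensional quadric cone along each component, while that of $Y_w$ is $Y_{45312}$, with the cone over a cubic scroll. The theorem also covers the $B$-orbit closures in the space of all symmetric $n\times n$ matrices, since their preimages among invertible symmetric matrices of size $2n$, under the smooth surjection taking the northwest corner, are varieties $Y_w$. We have not treated the other two subgroups in the problem of Woo and Yong, nor the orbits of $SO(n,\C)$ that are not $O(n,\C)$-stable.

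\end{document}
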